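# A short proof of the oracle property in high-dimensional varying index coefficient quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Lv studied SCAD-penalized quantile regression in the varying index coefficient model with a diverging number of loadings. Their main results are a convergence rate, selection consistency and the oracle property. We derive all three from one lemma, which linearizes the joint score of the loadings and the spline coefficients. The profiled spline estimator is never differentiated or studied separately. The proof covers their whole range of dimensions, knots, bandwidths and penalty levels, with no logarithmic loss. The statement needs some repairs, which we identify. In particular, the printed asymptotic covariance can be wrong when there is more than one index, and we give the correct one.

## 1. Introduction

Semiparametric index models describe nonlinear interactions while keeping every unknown function one-dimensional. A broad class of them is the varying index coefficient model of Ma and Song [10]. At a quantile level $\tau\in(0,1)$ it reads

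$$
Y=\sum_{l=1}^d m_l(Z^T\beta_l^0)X_l+\varepsilon,\qquad P(\varepsilon\le 0\mid X,Z)=\tau . \tag{1}
$$

Here $X_1=1$, the $m_l$ are unknown functions, and the loadings $\beta_l^0\in\mathbb R^p$ are unit vectors with positive first entry. The number $d$ is fixed, and $p$ may grow with the sample size $n$.

Spline methods are well developed for special cases of (1). Ma and He [9] studied profile estimation in single-index quantile regression. Zhao, Lian and Liang [15] treated the single-index coefficient model by orthogonalization. Zhang, Lian and Yu [14] considered one index with very many covariates. For the full model, Li and Lv [8] combined splines, a smoothed score and the SCAD penalty [5, 6]. Their Theorems 3.1 and 3.2, which they present as their main results, are the subject of this paper. All references to [8] are to the arXiv version.

The proof in [8] first develops uniform rates for the profiled spline estimator and its derivative. It then differentiates that estimator with respect to the loadings, removes the smoothing by an argument of Horowitz [7], and applies Taylor expansions to the profiled equation. We need none of these steps. We show that the *unprofiled* score is affine, up to a negligible error, in all directions at once. Used in the full model, this gives existence, the rate and sparsity. Used in the oracle model, it gives normality.

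The tools have earlier sources. Linearizing a joint gradient and taking a Schur complement is the approach of Andresen and Spokoiny [2], applied to least squares with a single index by Andresen [1]. The logarithm-free entropy count for splines is in the manner of Shen and Wong [12]. The boundary criterion for existence is classical and also appears in [8]. The sparsity argument is that of [5, 6]. Our contribution is a linearization for a discontinuous score that is accurate enough on the whole range considered in [8].

Section 2 defines the estimating equations and treats the unpenalized case. Section 3 states the main theorems and compares them with the printed ones. Section 4 gives two examples, and Section 5 concludes. Conditions and proofs are in the Appendix.

## 2. Estimation of the functions and loadings

### 2.1. Estimation procedure

We observe $n$ independent copies of $(X,Z,Y)$. Write $P_n$ for the sample mean and $P$ or $E$ for expectation. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_\rho$ is the norm of $L_\rho(P)$.

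Put $\beta_l(\theta)=(\sqrt{1-\|\theta_l\|^2},\theta_l^T)^T$, with Jacobian $\dot\beta_l(\theta)$. The vector $\theta=(\theta_l)_{l\le d}$ has true value $\theta^0$. The true indices $U_l=Z^T\beta_l^0$ lie in $[0,1]$.

We use splines of order $q\ge2$ on $[0,1]$, with simple interior knots whose spacings are comparable to $1/J$. Here $J$ is the dimension of the spline space. Let $B$ be an $L_2[0,1]$-orthonormal basis, and identify $\lambda_l\in\mathbb R^J$ with $g_l=B^T\lambda_l$. The splines and the $m_l$ are continued outside $[0,1]$ along their tangent lines. For $\eta=(\theta,\lambda)$, set

$$
\mu_\eta=\sum_l g_l\{Z^T\beta_l(\theta)\}X_l,\qquad T_\eta=\partial\mu_\eta/\partial\eta .
$$

Given a kernel $K$ and a bandwidth $h\ge0$, define

$$
\psi_0(x)=\tau-1\{x\le0\},\qquad \psi_h(x)=\int\psi_0(x-hy)K(y)\,dy,
$$

$$
R^h(\eta)=(R^h_\theta,R^h_\lambda)=P_n\,\psi_h(Y-\mu_\eta)T_\eta .
$$

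The estimating equations are

$$
R^{h'}_\lambda(\eta)=0,\qquad R^h_\theta(\eta)+\Lambda^TR^h_\lambda(\eta)=0,\qquad h'\in\{0,h\}. \tag{2}
$$

The first equation defines the profile $\hat\lambda(\theta)$. The matrix $\Lambda=\Lambda(\eta)$ occupies the place of $\partial\hat\lambda/\partial\theta$ in [8]. It drops out when $h'=h$; see Remark 3.1 for the other case.

At a jump of $\psi_0$, of $\dot g_l$ (when $q=2$), or of the sign function below, we allow any value between the one-sided limits, separately for each term. We call $\eta$ a *solution* if some convex combination of the resulting values satisfies the equations. Ordinary roots are therefore solutions. For $h'=0$, the first equation says that $\lambda$ minimizes the check loss.

### 2.2. Theoretical properties

Throughout we assume the growth conditions of [8],

$$
n^{1/(2r+2)}\ll J\ll n^{1/4},\qquad p^3/n\to0, \tag{3}
$$

where $r\ge 2$ is the smoothness of the $m_l$. Let $m_l^0=B^T\lambda_l^0$ be the spline approximant in (S1) of the Appendix, and put

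$$
\eta^0=(\theta^0,\lambda^0),\qquad \delta_0=\sqrt{J/n}+J^{-r},\qquad \delta_n=\delta_0+\sqrt{p/n}.
$$

A sequence of solutions is called *consistent* if its distance from $\eta^0$ is $O_p(\delta_n)$.

Let $f=f(0\mid X,Z)$ be the conditional density of $\varepsilon$ at zero. Let $\mathbb P$ be the orthogonal projection, for the inner product $E(f\,\cdot\,\cdot)$, onto

$$
\mathcal M=\Big\{\sum_l g_l(U_l)X_l:\ g_l\in L_2[0,1]\Big\}.
$$

Define

$$
V=\big(\dot m_l(U_l)X_l\,\dot\beta_l(\theta^0)^TZ\big)_{l\le d},\qquad \tilde V=V-\mathbb PV,
$$

$$
M=E\tilde V\tilde V^T,\qquad H=Ef\tilde V\tilde V^T .
$$

**Theorem 2.1.** *Assume (3) and conditions (A1)–(A6) of the Appendix.*

*(i) With probability tending to one, (2) has a solution, which can be chosen consistent. Every consistent solution satisfies $\|\hat\theta-\theta^0\|=O_p(\sqrt{p/n})$.*

*(ii) If $p$ is fixed, $M\to\mathbb M$ and $H\to\mathbb H$, then*

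$$
\sqrt n(\hat\theta-\theta^0)\to_d N\big(0,\tau(1-\tau)\mathbb H^{-1}\mathbb M\mathbb H^{-1}\big).
$$

## 3. Penalized estimation of high-dimensional loadings

Let $\dot p_\alpha$ be the derivative of the SCAD penalty at level $\alpha\ge0$. It is continuous on $[0,\infty)$ with values in $[0,\alpha]$. It equals $\alpha$ on $[0,\alpha]$ and vanishes on $[a_0\alpha,\infty)$, for a fixed $a_0>2$. With $b_j(\theta)=\dot p_\alpha(|\theta_j|)\operatorname{sgn}\theta_j$, the penalized equations are

$$
R^{h'}_\lambda(\eta)=0,\qquad R^h_\theta(\eta)+\Lambda^TR^h_\lambda(\eta)=b(\theta). \tag{4}
$$

Superscripts $(1)$ and $(2)$ denote the coordinates at which $\theta^0$ is nonzero and zero, respectively.

**Theorem 3.1.** *Assume (3) and (A1)–(A7). With probability tending to one, (4) has a solution, which can be chosen consistent. Every consistent solution satisfies*

$$
\|\bar\theta-\theta^0\|=O_p(\sqrt{p/n}).
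$$

*If $h'=0$ or $K\ge0$, any solution with $\|\bar\theta-\theta^0\|=O_p(\delta_n)$ is consistent.*

**Theorem 3.2.** *Assume also that $\alpha\sqrt{n/p}\to\infty$, $M^{(1)}\to\mathbb M^{(1)}$ and $H^{(1)}\to\mathbb H^{(1)}$. Every consistent solution of (4) satisfies*

*(i) $P(\bar\theta^{(2)}=0)\to1$;*

*(ii) $\sqrt n(\bar\theta^{(1)}-\theta^{0(1)})\to_d N\big(0,\ \tau(1-\tau)(\mathbb H^{(1)})^{-1}\mathbb M^{(1)}(\mathbb H^{(1)})^{-1}\big)$.*

The rate in [8] contains an extra term $\sqrt p\,a_n$. For SCAD, their condition (C12) makes $a_n$ eventually zero, so the two rates agree. The remarks below and the discussion of conditions in the Appendix describe the differences from the printed theorems.

**Remark 3.1 (the estimator).** The algorithm of [8] takes $h'=0<h$ and $\Lambda=\partial\hat\lambda/\partial\theta$. However, $\hat\lambda(\theta)$ then solves a linear program and can jump, so the equation needs an interpretation. Our theorems cover three.

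- With $h'=h=0$, (4) is the stationarity condition of the penalized check loss, the criterion from which [8] starts.
- With $h'=h>0$, both steps are smoothed. Any $\Lambda$ is allowed, including the exact derivative.
- With $h'=0<h$, any $\Lambda$ satisfying (A6) is allowed. For a second-order kernel this requires only continuity and boundedness in probability. For every kernel order, it includes the weighted least squares matrix that the proof in [8, (A.17)] substitutes for the derivative.

When $h'=0<h$, we do not claim that the almost-everywhere derivative of the linear programming solution satisfies (A6).

**Remark 3.2 (the covariance).** In place of $\tilde V$, [8] uses the vector with blocks $\dot m_l(U_l)X_l\dot\beta_l(\theta^0)^T(Z-\mathbb PZ)$. The two agree when $d=1$. For $d\ge2$, the factor $\dot m_l(U_l)X_l$ cannot in general be taken outside $\mathbb P$, as is done in [8, (A.18)]. Example 1 shows that this changes the answer. Also, $f$ must enter $H$ to the first power, as it does in the proofs of [8]; their definition of the matrix squares it.

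## 4. Illustration

In both examples $\tau=1/2$, and $\varepsilon$ is standard normal and independent of the covariates.

**Example 1.** Let $d=p=2$, $m_1(u)=m_2(u)=u$, and $\beta^0_1,\beta_2^0=(\sqrt3/2,\pm1/2)^T$. Take $U_1,U_2$ independent and uniform on $[0,1]$, which determines $Z$. Let $X_2$ be an independent random sign. The design conditions of the Appendix hold, and

$$
V=\tfrac13\big(2U_1-4U_2,\ X_2(4U_1-2U_2)\big)^T,\qquad
\tilde V=\tfrac43\big(\tfrac12-U_2,\ X_2(U_1-\tfrac12)\big)^T .
$$

Since $\mathbb PZ=E(Z\mid U_1)$, the vector used in [8] has the same first entry, but its second entry is $-\frac23X_2(U_2-\frac12)$. Both covariance matrices are diagonal. Even with the power of $f$ corrected, the printed formula gives four times the true asymptotic variance of $\bar\theta_2$.

**Example 2.** Theorem 2.1(ii) of [8] asserts normality of every contrast of the *unpenalized* estimator when $p$ diverges. This is not needed for the oracle property, and it can fail under coordinatewise smoothness conditions such as (A2).

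Take $d=1$, $q=r=3$, $h=\alpha=0$, $\theta^0=0$ and $m(u)=u+u^3$. Use $\kappa\asymp n^{1/8}\log n$ equal knot intervals, and let $k=p-1\asymp(\log n)^{10}$. Choose a smooth 1-periodic $\phi$ that is orthogonal to quadratics on $[0,1]$ and has $\int_0^1x^3\phi=1$. Let $Z_1=U$ be uniform, and put

$$
Z_{j+1}=W_j+\frac{\phi(\kappa U)}{\kappa\,\dot m(U)},\qquad j\le k,
$$

with independent random signs $W_j$. Then $\mathbb PV_j=\phi(\kappa U)/\kappa$ and $\tilde V_j=\dot m(U)W_j$. Given the signs, $Z^T\beta$ has derivative at least $1/2$ in $U$ when $\|\beta-\beta^0\|\le n^{-1/3}$. Thus (A1)–(A6) hold.

Each $V_j$ is orthogonal to all splines, and $E\{(m^0-m)(U)V_j\}=-\kappa^{-4}$. The error bound (13) below, with $\delta=\delta_0$, is $o(n^{-1/2})$ here. Hence (15) gives, for $e=k^{-1/2}(1,\dots,1)^T$,

$$
\sqrt n\,e^TH^*(\hat\theta-\theta^0)=f\sqrt{nk}\,\kappa^{-4}+O_p(1)\to_p\infty ,
$$

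where $H^*=EfVV^T$. By symmetry $e$ is an eigenvector of $H^*$, and its eigenvalue is bounded. So $\sqrt n\,e^T(\hat\theta-\theta^0)$ diverges.

## 5. Concluding remarks

Near the truth, the joint score behaves like that of a linear regression on the loading gradient and the spline basis. Profiling then reduces to eliminating one block of a linear system, and the bandwidth needs no lower bound. As in [8], the results concern local solutions. We do not address the convergence of algorithms or the identification of linear components.

## References

1. Andresen, A. (2014). Finite sample analysis of profile M-estimation in the single index model. arXiv:1406.4052.
2. Andresen, A. and Spokoiny, V. (2014). Critical dimension in profile semiparametric estimation. *Electron. J. Stat.* **8** 3077–3125.
3. de Boor, C. (2001). *A Practical Guide to Splines*. Springer.
4. DeVore, R. and Lorentz, G. (1993). *Constructive Approximation*. Springer.
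5. Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* **96** 1348–1360.
6. Fan, J. and Peng, H. (2004). Nonconcave penalized likelihood with a diverging number of parameters. *Ann. Statist.* **32** 928–961.
7. Horowitz, J. (1998). Bootstrap methods for median regression models. *Econometrica* **66** 1327–1351.
8. Li, J. and Lv, J. (2018). High-dimensional varying index coefficient quantile regression model. arXiv:1809.00826. Journal version: Lv and Li, *Statist. Sinica* **32** (2022) 673–694.
9. Ma, S. and He, X. (2016). Inference for single-index quantile regression models with profile optimization. *Ann. Statist.* **44** 1234–1268.
10. Ma, S. and Song, P. X.-K. (2015). Varying index coefficient models. *J. Amer. Statist. Assoc.* **110** 341–356.
11. Schumaker, L. (2007). *Spline Functions: Basic Theory*, 3rd ed. Cambridge University Press.
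12. Shen, X. and Wong, W. H. (1994). Convergence rate of sieve estimates. *Ann. Statist.* **22** 580–615.
13. van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.
14. Zhang, Y., Lian, H. and Yu, Y. (2020). Ultra-high dimensional single-index quantile regression. *J. Mach. Learn. Res.* **21**.
15. Zhao, W., Lian, H. and Liang, H. (2017). Quantile regression for the single-index coefficient model. *Bernoulli* **23** 1997–2027.

## Appendix: Regularity conditions and proofs

Positive constants $c,C$ do not depend on $n$, and $x\lesssim y$ means $x\le Cy$. Outer probability is used where needed.

**(A1)** $U_l\in[0,1]$ and $\beta^0_{l1}\ge c$. For unit vectors $\beta_l$ within $n^{-1/3}$ of $\beta_l^0$, the density of $Z^T\beta_l$ on $[0,1]$ is at most $C$.

**(A2)** $m_l\in C^r[0,1]$ with $2\le r\le q$. The component functions of each $\mathbb PV_j$ are $C$-Lipschitz.

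**(A3)** $\|X\|\le C$ and $H\succeq cI$. For all $g_l\in L_2[0,1]$, we have $E\{\sum_lg_l(U_l)X_l\}^2\ge c\sum_l\int_0^1g_l^2$.

**(A4)** $\|Z\|\le C\sqrt p$, and $E(a^TZ)^4\le C$ for unit vectors $a$.

**(A5)** $K$ is a bounded kernel of order $\nu\ge2$ supported on $[-1,1]$, and $nh^{2\nu}\to0$. On a fixed neighborhood of zero, $f(\cdot\mid X,Z)$ and its first $\nu-1$ derivatives are bounded by $C$. Also $f\ge c$.

**(A6)** If $h'\ne h$, then $\Lambda(\eta)$ is continuous, and there is a nonrandom $\Lambda^0$ with $\|\Lambda^0\|\le C$ such that

$$
\ell_n=\sup_{\|\eta-\eta^0\|\le n^{-1/3}}\|\Lambda(\eta)-\Lambda^0\|
$$

satisfies $\ell_n=O_p(1)$ and $Jh\,\ell_n^2=o_p(1)$.

**(A7)** The number of nonzero entries of $\theta^0$ is fixed. The corresponding covariates and $Z_1$ are bounded by $C$. Moreover, $\alpha=o(\min_{j:\theta^0_j\ne0}|\theta_j^0|)$.

These conditions relate to those of [8] as follows.

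- In [8], the index is confined to $[0,1]$ for loadings near the truth. On a fixed neighborhood this forces $\|Z\|\le C$, which is incompatible with $H\succeq cI$ when $p\to\infty$. We keep confinement only at the truth, together with two of its consequences: the fourth moments in (A4) and the bounded covariates in (A7).
- Condition (A2) concerns the corrected projection. The bound $H\succeq cI$ is their positive definiteness assumption.
- Boundedness of $X$ and the last inequality in (A3) are not listed in [8], but are used there in (A.7) and (A.4). The inequality holds if $E(XX^T\mid Z)\succeq cI$ and the densities of the $U_l$ are bounded below.
- For $\nu=2$, the smoothness in (A5) is that of [8]. For $\nu>2$, we state the smoothness needed to make the smoothing bias $O(h^\nu)$.

Besides Kakutani's fixed point theorem and the central limit theorem, we use three standard facts.

**(S1)** [3, 11] There are splines $m_l^0$ with $\sup|m_l^0-m_l|\lesssim J^{-r}$ and $\sup|\dot m_l^0-\dot m_l|\lesssim J^{1-r}$ on $[0,1]$. A $C$-Lipschitz function is uniformly within $O(1/J)$ of a spline.

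**(S2)** [4, Chapter 5] If a spline $\gamma$ has $\int_0^1\gamma^2\le1$, its B-spline coefficients have Euclidean norm $O(\sqrt J)$. Summing over knot intervals $I$,

$$
\sum_I\sup_I\gamma^2\lesssim J,\qquad \sum_I\sup_I\dot\gamma^2\lesssim J^3 .
$$

Every spline satisfies $\sup|\dot\gamma|\lesssim J\sup_{[0,1]}|\gamma|$.

**(S3)** [13, Lemma 3.4.2] Suppose $\|F\|_2<s$ and $\|F\|_\infty\le A$ for all $F\in\mathcal F$. Put $\mathcal I=\int_0^s\{1+\log N_{[\,]}(x,\mathcal F,L_2(P))\}^{1/2}dx$. Then

$$
E\sup_{\mathcal F}|(P_n-P)F|\lesssim \mathcal I/\sqrt n+A\mathcal I^2/(s^2n).
$$

### The linearization

We work in either the full model or the *oracle model*, in which $\theta^{(2)}$ is fixed at zero and its equations are deleted. Let $k\ge1$ be the dimension of $\theta$. In both models, the covariates entering the indices form a vector of norm $O(\sqrt k)$. Put

$$
D=(X_lB(U_l))_{l\le d},\qquad T=(V^T,D^T)^T,\qquad \Omega=EfTT^T,
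$$

$$
e_0=\sum_l(m_l^0-m_l)(U_l)X_l,\qquad \xi^h=(P_n-P)\psi_h(\varepsilon)T-Efe_0T .
$$

For $v=(a,\gamma)$, the variable $v^TT$ is $a^T\tilde V$ plus an element of $\mathcal M$. Hence $\|a\|\lesssim\|v^TT\|_2$. By (A3), also $\|\gamma\|\lesssim\|v^TT\|_2+\|a\|$. The bound $\|v^TT\|_2\lesssim\|v\|$ follows from (A1), (A3) and (A4). Computing a second moment for $\xi^h$, we obtain

$$
cI\preceq\Omega\preceq CI,\qquad \|\xi^h\|=O_p\big(\delta_0+\sqrt{k/n}\big). \tag{5}
$$

To check the claim in Remark 3.1, note that $\nu=2$ implies $Jh\to0$. For general $\nu$, the weighted least squares matrix is $-\hat\Omega_{\lambda\lambda}^{-1}\hat\Omega_{\lambda\theta}$, where $\hat\Omega=P_nfTT^T$. Since $\|T\|^2\lesssim p+J$, Chebyshev's inequality gives $\|\hat\Omega-\Omega\|=O_p(n^{-1/6})$. So (A6) holds with $\Lambda^0=-\Omega_{\lambda\lambda}^{-1}\Omega_{\lambda\theta}$.

System (4) is equivalent to $\Psi(\eta)=(b(\theta),0)$, where

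$$
\Psi=R^{h'}+\big((I,\Lambda^T)(R^h-R^{h'}),\ 0\big). \tag{6}
$$

Write $\xi=\xi^{h'}$ and $u=\eta-\eta^0$.

**Lemma 1.** *Fix $L$, and let $\delta$ be nonrandom with $\delta_0\vee\sqrt{k/n}\le\delta=o(n^{-1/3})$. Uniformly over $\|u\|\le L\delta$ and over the values chosen at jumps,*

$$
\Psi(\eta)=\xi-\Omega u+o_p(\sqrt{k/n})+O_p(n^{-1/50}\delta).
$$

*If $\delta=\delta_0\vee\sqrt{k/n}$, the last term may be omitted.*

By (3), this last choice of $\delta$ is indeed $o(n^{-1/3})$.

*Proof.* Constants in this proof may depend on $L$. We have $k\le n^{1/3}$, $J\le n^{1/4}$ and $J^{5/4}\delta\le n^{-1/48}$. Set

$$
\omega=\delta\min(J^{5/4},\sqrt k\,J),\qquad \sigma^2=\delta\sqrt J+\omega^2,\qquad N=J+k\log n .
$$

For $v=(a,\gamma)$ with $\|v\|\le1$, write

$$
w=v^TT_\eta,\qquad w_0=v^TT,\qquad \Delta=\mu_\eta-(Y-\varepsilon).
$$

*Step 1: the regression function.* Let

$$
t_l=Z^T\{\beta_l(\theta)-\beta_l^0\},\qquad z_l=Z^T\dot\beta_l(\theta)a_l,\qquad z_l^0=Z^T\dot\beta_l(\theta^0)a_l .
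$$

The $L_4$ norms of $t_l$, $z_l-z_l^0$ and $z_l$ are $O(\delta)$, $O(\delta)$ and $O(1)$. Their supremum norms obey the same bounds multiplied by $\sqrt k$.

Markov's inequality gives $P(|t_l|>1/J)\lesssim(J\delta)^4\le1/J$. Hence, for $0\le s\le1$, the variable $U_l+st_l$ falls in any given knot interval with probability $O(1/J)$. This remains true when the two end intervals are extended to half-lines. By (S2), a spline $\gamma_l$ of norm at most one therefore satisfies

$$
\|\gamma_l(U_l)\|_\rho\lesssim J^{1/2-1/\rho},\qquad \|\dot\gamma_l(U_l+st_l)\|_\rho\lesssim J^{3/2-1/\rho},\qquad 2\le\rho\le\infty. \tag{7}
$$

With $A_l=\dot g_l(U_l+t_l)-\dot m_l(U_l)$, we have the identity

$$
w-w_0=\sum_lX_l\Big\{A_lz_l+\dot m_l(U_l)(z_l-z_l^0)+t_l\int_0^1\dot\gamma_l(U_l+st_l)\,ds\Big\}.
$$

By (S1),

$$
|A_l|\lesssim|(\dot g_l-\dot m_l^0)(U_l+t_l)|+J^{1-r}+|t_l| .
$$

So (7) gives $\|A_l\|_2\lesssim J\delta$, $\|A_l\|_4\lesssim J^{5/4}\delta$ and $\|A_l\|_\infty\lesssim J^{1/4}$. To bound $w-w_0$ in $L_2$, apply Hölder's inequality to each product with exponents $(4,4)$ or $(2,\infty)$. These give the two terms of the minimum in $\omega$. For the other norms, use the supremum norms of $A_l$ and $\dot\gamma_l$. We obtain

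$$
\|w-w_0\|_2\lesssim\omega,\qquad \|w\|_2\lesssim1,\qquad \|w\|_4\lesssim J^{1/4},\qquad \|w\|_\infty+\|w_0\|_\infty\lesssim\sqrt{kJ}. \tag{8}
$$

Since $\Delta=e_0+\int_0^1u^TT_{\eta^0+su}\,ds$, integrating (8) yields

$$
\|\Delta-e_0-u^TT\|_2\lesssim\delta\omega,\quad \|\Delta\|_2\lesssim\delta,\quad \|\Delta\|_4\lesssim J^{1/4}\delta,\quad \|\Delta\|_\infty\lesssim\sqrt{kJ}\,\delta\to0. \tag{9}
$$

*Step 2: the mean.* By (A5) and Taylor's formula for the conditional distribution function,

$$
E\{\psi_h(\varepsilon-x)\mid X,Z\}=-fx+O(x^2+h^\nu)
$$

for small $x$. Moreover $E\Delta^2|w|\lesssim\sqrt J\delta^2\le\delta\omega$. Thus (8) and (9) give

$$
E\psi_h(\varepsilon-\Delta)w=-Ef(e_0+u^TT)w_0+O(\delta\omega+h^\nu). \tag{10}
$$

*Step 3: the fluctuation.* Consider the class of all functions

$$
F=\psi_h(\varepsilon-\Delta)w-\psi_h(\varepsilon)w_0 .
$$

Let $I$ be a closed interval near zero, possibly depending on $(X,Z)$. The oscillation of $x\mapsto\psi_h(\varepsilon-x)$ on $I$ is at most $O_I=\int|K(y)|1\{\varepsilon-hy\in I\}\,dy$. This variable is bounded, so

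$$
E(O_I^2\mid X,Z)\lesssim E(O_I\mid X,Z)\lesssim|I|. \tag{11}
$$

Consequently $\|F\|_2^2\lesssim E|\Delta|w^2+\omega^2\lesssim\sigma^2$. Also $\|F\|_\infty\lesssim\sqrt{kJ}$.

We next construct brackets. Fix $0<\zeta\le1$. A ball of radius $C\sqrt J$ in $\mathbb R^J$ has volume at most $C_1^J$, so it meets at most $(C_2/\zeta)^J$ cubes of a grid of side $\zeta$. Apply this to B-spline coefficients, using (S2) and the fact that B-splines are a partition of unity. We can then divide the set of parameters $(\theta,a,g,\gamma)$ into cells on which

- $g$ varies by at most $\zeta\delta$, and $\gamma$ by at most $\zeta$, uniformly on $[0,1]$;
- $(\theta,a)$ varies by at most $\zeta n^{-C_3}$, for a large constant $C_3$.

The logarithm of the number of cells is $O(N\log(e/\zeta))$.

Choose a reference point in a cell, and mark its quantities with a star. Let $\mathcal E$ be the event that some $Z^T\beta_l(\theta^*)$ is within $\zeta n^{-2}$ of an interior knot. By (A1), $P(\mathcal E)\lesssim J\zeta n^{-2}$.

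Off $\mathcal E$, no index crosses a knot within the cell. There $\Delta$, $w$ and $w_0$ are Lipschitz in $(\theta,a)$, with constants polynomial in $n$. So moving $(\theta,a)$ to $(\theta^*,a^*)$ changes them by at most $\zeta n^{-2}$. Next move $(g,\gamma)$ to $(g^*,\gamma^*)$, using the last inequality in (S2). Put

$$
G=\delta+\sum_l(|t_l^*|+\delta|z_l^*|),\qquad\text{so that}\qquad \|G\|_2\lesssim\delta .
$$

Off $\mathcal E$ we find, throughout the cell,

$$
|\Delta-\Delta^*|\lesssim\zeta\delta(1+JG),\qquad |w_0-w_0^*|\lesssim\zeta,\qquad |(w-w_0)-(w^*-w_0^*)|\lesssim\zeta JG .
$$

Now write

$$
\begin{aligned}
F-F^*={}&\{\psi_h(\varepsilon-\Delta)-\psi_h(\varepsilon-\Delta^*)\}w^*\\
&+\psi_h(\varepsilon-\Delta)\{(w-w_0)-(w^*-w_0^*)\}\\
&+\{\psi_h(\varepsilon-\Delta)-\psi_h(\varepsilon)\}(w_0-w_0^*).
\end{aligned}
$$

Use (11) for the first and third terms, and the bound $C\sqrt{kJ}$ on $\mathcal E$. Then $|F-F^*|$ has an envelope over the cell whose second moment is at most a constant times

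$$
\zeta\delta\,\|1+JG\|_2\|w^*\|_4^2+\zeta^2J^2\delta^2+\zeta^2\delta+kJ^2\zeta n^{-2}\lesssim\zeta\sigma^2 .
$$

This envelope covers every choice of values at jumps. Each cell thus gives a bracket of width $O(\sigma\sqrt\zeta)$. In (S3) we may take $s=C\sigma$ and $\mathcal I\lesssim\sigma\sqrt N$, which yields

$$
\sup_F|(P_n-P)F|=O_p\big(\sigma\sqrt{N/n}+\sqrt{kJ}\,N/n\big). \tag{12}
$$

*Step 4: the rates.* Adding (10) and (12), and taking the supremum over $v$, gives

$$
\sup_{\|u\|\le L\delta}\|R^h(\eta)-\xi^h+\Omega u\|=O_p\big(r_n+\sqrt{kJ}\,N/n+h^\nu\big), \tag{13}
$$

where $r_n=\sigma\sqrt{N/n}+\delta\omega$. The last two terms are $o(\sqrt{k/n})$, because $\sqrt JN/\sqrt n\lesssim n^{-1/24}\log n$ and $nh^{2\nu}\to0$.

Since $\sigma\lesssim n^{-1/48}$ and $N/n\lesssim\delta^2\log n$, we always have $r_n\lesssim n^{-1/50}\delta$. This is $o(\sqrt{k/n})$ when $\delta=\sqrt{k/n}$. When $\delta=\delta_0$, condition (3) and $r\ge2$ give

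$$
J^{3/2}\delta_0\le\sqrt n\,J\delta_0^2\lesssim J^2/\sqrt n+\sqrt n\,J^{-r-1}\to0 .
$$

Using $\omega\le\sqrt kJ\delta_0$, we conclude that

$$
nr_n^2/k\lesssim\sigma^2\log n+J^{3/2}\delta_0+J^3\delta_0^2+nJ^2\delta_0^4\to0 .
$$

This proves the lemma when $h'=h$.

If $h'=0<h$, apply (13) with both bandwidths. Up to the same error, $R^h-R^0$ equals

$$
\xi^h-\xi^0=(P_n-P)(\psi_h-\psi_0)(\varepsilon)T ,
$$

whose covariance is at most $C(h/n)I$. Splitting $\Lambda$ as $\Lambda^0+(\Lambda-\Lambda^0)$ and using (A6),

$$
\|(I,\Lambda^T)(\xi^h-\xi^0)\|=O_p\big(\sqrt{kh/n}+\ell_n\sqrt{Jh/n}\big)=o_p(\sqrt{k/n}).
$$

Substitution in (6) finishes the proof. ∎

### Proof of Theorems 2.1 and 3.1

The unpenalized case is $\alpha=0$. There $b=0$ and (A7) is not needed.

If $\theta_j^0=0$, then $b_j(\theta)\theta_j\ge0$. If $\theta_j^0\ne0$, then $b_j(\theta)$ vanishes unless $|\theta_j-\theta_j^0|\ge|\theta_j^0|-a_0\alpha$. So (A7) gives, uniformly in $\theta$,

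$$
\|b^{(1)}(\theta)\|\le o(1)\|\theta-\theta^0\|,\qquad (\theta-\theta^0)^Tb(\theta)\ge-o(1)\|\theta-\theta^0\|^2 .
$$

Let $\Phi(\eta)$ be the convex set of values of $\Psi(\eta)-(b(\theta),0)$, and let $\varrho$ be the supremum of the remainder in Lemma 1. By (5),

$$
u^T\varphi\le\|u\|(\|\xi\|+\varrho)-c\|u\|^2\qquad\text{for }\varphi\in\Phi(\eta),\ \|u\|\le L\delta , \tag{14}
$$

where $c$ and $\xi$ do not depend on $L$.

*Existence.* Take $\delta=\delta_0\vee\sqrt{k/n}$. For large $L$, the right side of (14) is negative on the sphere $\|u\|=L\delta$, with probability as close to one as desired.

On the ball, $\Phi$ is bounded and has a closed graph. Apply Kakutani's theorem to

$$
(u,\varphi)\mapsto\{\pi(u+\varphi)\}\times\Phi(\eta^0+u),
$$

where $\pi$ is the projection onto the ball. At a fixed point, either $\varphi=0$, or $u$ is on the sphere and $\varphi$ is a positive multiple of $u$. The second case is excluded by (14). Hence a solution exists, and a solution nearest to $\eta^0$ is consistent.

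*The last assertion of Theorem 3.1.* Suppose $\|\theta-\theta^0\|\le L\delta$ and $\|\lambda-\lambda^0\|=L'\delta$. By Lemma 1 and (5),

$$
(\lambda-\lambda^0)^TR_\lambda^{h'}\le L'\delta\{\|\xi\|+o_p(\delta)+CL\delta-cL'\delta\}.
$$

This is negative with high probability when $L'$ is large. If $h'=0$ or $K\ge0$, then $\psi_{h'}$ is nondecreasing. The sign therefore persists along rays from $\lambda^0$, and the first equation in (4) has no solution farther out.

*Elimination of $\lambda$.* Put

$$
\Gamma=\Omega_{\theta\lambda}\Omega_{\lambda\lambda}^{-1},\qquad V^*=V-\Gamma D,\qquad H^*=EfV^*V^{*T}.
$$

By (5), $\Gamma$ is bounded, and the Schur complement $H^*$ has eigenvalues in $[c,C]$. Also $(I,-\Gamma)\Omega=(H^*,0)$. Multiply the expansion in Lemma 1 by $(I,-\Gamma)$ and evaluate it at a consistent solution:

$$
b(\bar\theta)=(P_n-P)\psi_{h'}(\varepsilon)V^*-Efe_0V^*-H^*(\bar\theta-\theta^0)+o_p(\sqrt{k/n}). \tag{15}
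$$

The difference $V_j^*-\tilde V_j$ is the error of the best weighted approximation of $\mathbb PV_j$ by the entries of $D$. By (A2) and (S1), its $L_2$ norm is $O(1/J)$. Since $e_0\in\mathcal M$ is orthogonal to $\tilde V$,

$$
\|Efe_0V^*\|\lesssim\sqrt k\,J^{-r-1}=o(\sqrt{k/n}).
$$

The first term of (15) differs from $S_n=P_n\psi_0(\varepsilon)\tilde V$ by a vector with second moment $O\{k(h+J^{-2})/n\}$. Therefore

$$
b(\bar\theta)=S_n-H^*(\bar\theta-\theta^0)+o_p(\sqrt{k/n}),\qquad \|S_n\|=O_p(\sqrt{k/n}). \tag{16}
$$

Take the inner product with $\bar\theta-\theta^0$ and use the lower bound on the penalty term. This gives $\|\bar\theta-\theta^0\|=O_p(\sqrt{k/n})$, proving Theorems 3.1 and 2.1(i).

*Fixed $k$.* If $k$ is fixed, then $H^*-H=O(J^{-2})$. The vector $V$ is bounded. So is $\mathbb PV$, because its components are Lipschitz and, by (A3), bounded in $L_2$. The Lindeberg theorem therefore applies to $\sqrt nS_n$, whose covariance is $\tau(1-\tau)M$. With $b=0$, (16) proves Theorem 2.1(ii). ∎

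### Proof of Theorem 3.2

(i) In the full model, Theorem 3.1 and (16) show that both $\|\bar\theta-\theta^0\|$ and $\|b(\bar\theta)\|$ are $O_p(\sqrt{p/n})=o_p(\alpha)$. With probability tending to one, both are less than $\alpha$. On that event, an index $j$ with $\theta_j^0=0$ and $\bar\theta_j\ne0$ would have $0<|\bar\theta_j|<\alpha$. This would force $|b_j(\bar\theta)|=\alpha$, a contradiction.

(ii) By (i), with probability tending to one $\bar\eta$ solves the equations of the oracle model. There $k$ is fixed and $\|\xi\|=O_p(\delta_0)$. Suppose $\|\bar\eta-\eta^0\|=O_p(\delta)$ for some $\delta$ allowed in Lemma 1. Then (14), with $\varphi=0$, improves this to

$$
\|\bar\eta-\eta^0\|=O_p(\delta_0\vee n^{-1/50}\delta).
$$

Start from $\delta=\delta_n=o(n^{-1/3})$. Nine repetitions give $\|\bar\eta-\eta^0\|=O_p(\delta_0)$.

Hence (16) holds in the oracle model. There $b(\bar\theta)=o(\|\bar\theta-\theta^0\|)$ and $H^*\to\mathbb H^{(1)}$, so

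$$
\sqrt n(\bar\theta^{(1)}-\theta^{0(1)})=(\mathbb H^{(1)})^{-1}\,n^{-1/2}\sum_{i=1}^n\psi_0(\varepsilon_i)\tilde V_i^{(1)}+o_p(1).
$$

As in the fixed-$k$ argument above, the summands are bounded and centered, and their covariance tends to $\tau(1-\tau)\mathbb M^{(1)}$. The central limit theorem completes the proof. ∎
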